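\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{The isomorphism problem for Lindenbaum algebras of intuitionistic arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\HA}{\mathbf{HA}}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\HAS}{\mathbf{HAS}}
\newcommand{\IZF}{\mathbf{IZF}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\LH}{\mathcal{H}}
\newcommand{\NS}{\mathbb{N}}
\newcommand{\RFN}{\mathrm{RFN}}
\newcommand{\TI}{\mathrm{TI}}
\newcommand{\Prog}{\mathrm{Prog}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Tr}{\mathrm{Tr}}
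\newcommand{\DP}{\mathrm{DP}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\RDP}{\mathrm{RDP}}
\newcommand{\dep}{\mathrm{dp}}
\newcommand{\gn}[1]{\ulcorner#1\urcorner}
\newcommand{\val}[1]{\langle#1\rangle}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\rz}{\mathrel{\mathbf{r}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
We study how the Lindenbaum Heyting algebra of an intuitionistic theory depends on the strength of the theory.
First, we adapt the methods which derive existence properties from disjunction properties, and show that the algebra can describe sequences of numerical instances of a formula.
Then, we assign a first-order sentence $\Phi_\alpha$ about Heyting algebras to each ordinal $\alpha < \eps_\omega$.
We prove that $\Phi_\alpha$ holds in the algebra of $\HA$ if and only if $\alpha < \eps_1$, and in the algebra of $\HA + \TI(\eps_n)$ if and only if $\alpha < \eps_{n+2}$.
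In particular, the algebras of $\HA$ and $\HA + \RFN(\HA)$ are not isomorphic, and not even elementarily equivalent.
Moreover, none of these algebras is isomorphic to that of second-order Heyting arithmetic or of $\IZF$.
\end{abstract}

\section{Introduction}

The \textit{Lindenbaum algebra} $\LH(T)$ of a theory $T$ consists of the sentences of its language modulo $T$-provable equivalence.
For classical theories, it carries little information.
Pour-El and Kripke (\cite{PK67}) proved that all consistent recursively enumerable (r.e.) extensions of Peano arithmetic $\PA$ have recursively isomorphic Lindenbaum algebras.
This changes when the provability operator is added: Shavrukov (\cite{Sha93}) proved that the resulting diagonalizable algebras of $\PA$ and $\ZF$ are not isomorphic.

If $T$ is based on intuitionistic logic, then $\LH(T)$ is a Heyting algebra, and it has a rich structure without any additional operator.
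De Jongh and Visser (\cite{dJV96}) investigated its subalgebras, and proved that the algebra of Heyting arithmetic $\HA$ is not recursive.
Visser (\cite{Vis99}) proved that the propositional admissible rules of $\HA$, that is, the quasi-equations valid in $\LH(\HA)$, are those of intuitionistic propositional logic.
Theories with different admissible rules have different algebras, but this does not tell us whether the algebra is affected by proof-theoretic strength.
This \textit{isomorphism problem} is among the questions on Lindenbaum Heyting algebras in the survey of Beklemishev and Visser (\cite{BV06}).
Its basic case is whether $\LH(\HA)$ is isomorphic to $\LH(\HA + \RFN(\HA))$, where $\RFN(\HA)$ is the uniform reflection principle for $\HA$.
We know of no earlier solution.
Shavrukov's argument, which is the closest earlier work, measures lengths of proofs through the provability operator.
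An isomorphism of Heyting algebras, however, is not required to respect provability, $\Sigma_1$ sentences or quantifiers, nor to be computable.

Our approach comes from the relationship between the \textit{disjunction property} ($\DP$) and the \textit{numerical existence property} ($\EP$).
Friedman (\cite{Fri75}) proved that they are equivalent for r.e.~extensions of $\HA$, and Guaspari (\cite{Gua79}) obtained a classical analogue for $\Sigma_1$ sentences.
Kurahashi and Okuda (\cite{KO}) gave a unified treatment in modal arithmetic.
They turn an existential statement into a finite disjunction by a fixed point which bounds the witness by the code of a proof of the fixed point itself.
They also relate both properties to soundness under translations, one of which formalizes a slash interpretation.
A Heyting algebra sees disjunction but not the existential quantifier, so this passage from the former to the latter is what our problem requires.
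We use a slash to extract numerical instances from a disjunction (Lemma \ref{instances}), and we use their fixed point to define finiteness in the algebra (Proposition \ref{finite}).

The invariant that we obtain in this way is an ordinal.
For each sentence $\varphi$, the sentence $\varphi \lor \neg \varphi$ is \textit{dense}, which means that its negation is refutable.
Given infinitely many sentences, we ask whether one dense sentence decides all of them.
If they describe a descending sequence of ordinals below $\alpha$, then the answer depends on whether transfinite induction up to $\alpha$ is available after one application of the $\omega$-rule.
We express the positive answer by a first-order sentence $\Phi_\alpha$.
For $\HA_0 = \HA$ and $\HA_{n+1} = \HA + \TI(\eps_n)$, our main theorem (Theorem \ref{main}) states that
\[
	\LH(\HA_n) \models \Phi_\alpha \iff \alpha < \eps_{n+1}.
\]
The sentence $\Phi_{\eps_1}$ also separates $\LH(\HA)$ from $\LH(\HA + \RFN(\HA))$ (Corollary \ref{RFN}), and so the problem has a negative answer.
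Figure \ref{Fig1} displays the first cases.

In Section \ref{Sec:Th}, we fix our theories and collect the known results that we use.
In Section \ref{Sec:Cells}, we show that certain elements of the algebra are built from numerical instances of a fixed formula.
In Section \ref{Sec:Ladders}, we code infinite sequences and define $\Phi_\alpha$.
Section \ref{Sec:TI} contains the proof of the main theorem, and also the separation of our algebras from those of second-order Heyting arithmetic $\HAS$ and intuitionistic set theory $\IZF$ (Theorem \ref{HAS}).
We end with some questions.

\begin{figure}[ht]
\centering
\begin{tabular}{l|cccc}
 & $\Phi_{\eps_0}$ & $\Phi_{\eps_1}$ & $\Phi_{\eps_2}$ & $\Phi_{\eps_3}$ \\ \hline
$\LH(\HA)$ & true & false & false & false \\
$\LH(\HA + \TI(\eps_0))$ & true & true & false & false \\
$\LH(\HA + \TI(\eps_1))$ & true & true & true & false
\end{tabular}
\caption{Sentences separating the algebras}\label{Fig1}
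\end{figure}

\section{Theories of intuitionistic arithmetic}\label{Sec:Th}

We formulate $\HA$ and $\PA$ with symbols for all primitive recursive functions, and $\neg \varphi$ abbreviates $\varphi \to \bot$.
A \textit{theory} is a set of sentences containing $\HA$, and its logic is intuitionistic unless it is presented as an extension of $\PA$.
A theory is \textit{arithmetical} if its language is that of $\HA$.
We write $\num{n}$ for the numeral of $n$, and $\{e\}(v) \simeq w$ for the usual $\Sigma_1$ formula saying that the $e$-th machine outputs $w$ on input $v$.
For an r.e.~theory $T$, we fix a primitive recursive proof predicate $\Prf_T(v, w)$ and let $\PR_T(v)$ be $\exists w \, \Prf_T(v, w)$.
The schema $\RFN(T)$ consists of the sentences $\forall v (\PR_T(\gn{\varphi(\dot{v})}) \to \varphi(v))$.
A formula $\varphi$ is \textit{stable} if $\HA \vdash \neg \neg \varphi \to \varphi$, and \textit{negative} if it contains neither $\lor$ nor $\exists$.
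Atomic formulas are stable, and stability is preserved by $\land$, $\to$ and $\forall$.

Let $\prec$ be a standard primitive recursive well-ordering of all natural numbers of order type $\eps_\omega$.
We identify ordinals below $\eps_\omega$ with their codes, and treat $v \prec w$ as an atomic formula.
Between codes and number variables, $<$ always denotes the usual order of natural numbers.
Let
\begin{align*}
	\Prog(\varphi) & :\equiv \forall v (\forall w \prec v \, \varphi(w) \to \varphi(v)), \\
	\TI(t, \varphi) & :\equiv \Prog(\varphi) \to \forall v \prec t \, \varphi(v).
\end{align*}
The schema $\TI(\alpha)$ consists of the universal closures of all formulas $\TI(\alpha, \varphi)$.
We deal with the following theories.
\begin{itemize}
	\item $\HA_0 = \HA$ and $\HA_{n+1} = \HA + \TI(\eps_n)$;
	\item $\PA_0 = \PA$ and $\PA_{n+1} = \PA_n + \RFN(\PA_n)$.
\end{itemize}
All of them are true in the standard model $\NS$.
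We use two results of ordinal analysis.

\begin{fact}[Gentzen; see {\cite[Section 10.2]{TS00}}]\label{Gentzen}
For every formula $\varphi(v)$, there is a formula $\varphi^J(v)$, built from instances of $\varphi$ and atomic formulas by $\land$, $\to$ and $\forall$, such that $\HA \vdash \TI(\beta, \varphi^J) \to \TI(\omega^\beta, \varphi)$ for every ordinal $\beta$ below $\eps_\omega$.
\end{fact}

\begin{fact}[Kreisel and L\'evy \cite{KL68} for $n = 0$; Schmerl \cite{Sch79}]\label{KL}
The theories $\PA_{n+1}$ and $\PA + \TI(\eps_n)$ are deductively equivalent.
\end{fact}

In particular, $\PA_n$ proves every theorem of $\HA_n$.
Also, $\HA + \RFN(\HA)$ proves $\TI(\eps_0)$, by reflection applied to Gentzen's proofs of induction up to the ordinals below $\eps_0$ (see \cite{KL68}).
The converse is also known, but we do not need it.

\begin{lem}\label{jump}\leavevmode
\begin{enumerate}
	\item $\HA_n \vdash \TI(\beta)$ for every ordinal $\beta$ below $\eps_n$.
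	\item If $\alpha$ is below $\eps_{n+1}$ and $\varphi(v)$ is stable, then there is a stable formula $\psi(v)$ such that $\HA \vdash \TI(\eps_n, \psi) \to \TI(\alpha, \varphi)$.
\end{enumerate}
\end{lem}
\begin{proof}
$\HA$ proves $\TI(0, \varphi)$ and $\TI(\beta, \varphi) \to \TI(\beta + 1, \varphi)$, and $\TI(\beta, \varphi)$ implies induction for $\varphi$ up to any smaller ordinal.
The iterates of $\beta \mapsto \omega^\beta$ starting from $0$ are cofinal in $\eps_0$, and those starting from $\eps_n + 1$ are cofinal in $\eps_{n+1}$.
Hence, both clauses follow by applying Fact \ref{Gentzen} finitely many times.
\end{proof}

Next, we recall Aczel's slash.
For a consistent arithmetical theory $U$, the relation $U \mid \varphi$ on sentences is defined as follows:
\begin{itemize}
	\item for atomic $\varphi$, including $\bot$, $U \mid \varphi$ iff $U \vdash \varphi$, that is, iff $\varphi$ is true;
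	\item $U \mid \varphi \land \psi$ iff $U \mid \varphi$ and $U \mid \psi$;
	\item $U \mid \varphi \lor \psi$ iff $U \mid \varphi$ or $U \mid \psi$;
	\item $U \mid \varphi \to \psi$ iff $U \vdash \varphi \to \psi$, and $U \mid \varphi$ implies $U \mid \psi$;
	\item $U \mid \exists v \varphi(v)$ iff $U \mid \varphi(\num{n})$ for some $n$;
	\item $U \mid \forall v \varphi(v)$ iff $U \vdash \forall v \varphi(v)$ and $U \mid \varphi(\num{n})$ for all $n$.
\end{itemize}
Let $U^+$ be the set of all sentences $\varphi$ with $U \mid \varphi$.

\begin{fact}[Aczel \cite{Acz68}; see \cite{Smo73}]\label{Aczel}
The set $U^+$ contains $\HA$ and is closed under intuitionistic consequence, and every member of $U^+$ is provable in $U$.
\end{fact}

\begin{definition}
A consistent r.e.~arithmetical theory $T$ is \textit{slash-sound} if $T \subseteq U^+$ for every consistent arithmetical theory $U$ extending $T$.
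\end{definition}

A slash-sound theory $T$ has $\DP$, because $T^+$ is the set of its theorems.
The following proposition is standard.

\begin{prop}\label{sound}\leavevmode
\begin{enumerate}
	\item The theories $\HA_n$ and $\HA + \RFN(\HA)$ are slash-sound.
	\item If $T$ is slash-sound and $T + \neg \varphi$ is consistent, then $T + \neg \varphi$ is slash-sound.
\end{enumerate}
\end{prop}
\begin{proof}
Let $U$ be a consistent extension of the theory in question.
Since $U$ proves the additional axioms and their instances, we need only check the remaining parts of the clauses for $\forall$ and $\to$.

1. Consider $\TI(\alpha, \varphi)$ with numerals for the parameters, and suppose $U \mid \Prog(\varphi)$.
Then, $U \vdash \forall v \prec \alpha \, \varphi(v)$.
If $k \prec \alpha$ and $U \mid \varphi(\num{j})$ for all $j \prec k$, then $U \mid \forall w \prec \num{k} \, \varphi(w)$, and so $U \mid \varphi(\num{k})$.
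By transfinite induction, we get $U \mid \forall v \prec \alpha \, \varphi(v)$.

For reflection, suppose $U \mid \PR_{\HA}(\gn{\varphi(\num{k})})$.
Then, this sentence is true, and so $\HA \vdash \varphi(\num{k})$.
By Fact \ref{Aczel}, $U \mid \varphi(\num{k})$.

2. Since $U$ is consistent and proves $\neg \varphi$, we do not have $U \mid \varphi$.
Hence, $U \mid \neg \varphi$.
\end{proof}

We also need a version of the flexible formulas of Mostowski (\cite{Mos61}) and Kripke (\cite{Kri62}).

\begin{lem}\label{flex}
Let $S$ be an r.e.~theory, and let $(\varphi_n)_{n \in \omega}$ be a computable sequence of sentences each of which is consistent with $S$.
Then, there is a number $e$ such that $\{e\}(0)$ is undefined and $S + \varphi_n + \{\num{e}\}(0) \simeq \num{k}$ is consistent for all $n$ and $k$.
\end{lem}
\begin{proof}
By the recursion theorem, let $e$ be an index of a machine which searches for $n$, $k$ and an $S$-proof of $\varphi_n \to \neg (\{\num{e}\}(0) \simeq \num{k})$, and outputs the $k$ that it finds.
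If the search succeeded, then $\HA$ would prove $\{\num{e}\}(0) \simeq \num{k}$, and $S$ would refute $\varphi_n$.
Therefore, the search fails.
\end{proof}

\section{Cells and finite elements}\label{Sec:Cells}

We write $[\varphi]$ for the class of a sentence $\varphi$ in $\LH(T)$.
An element $x$ of a Heyting algebra is \textit{regular} if $\neg \neg x = x$, and \textit{dense} if $\neg x = 0$.
Elements $x$ and $y$ are \textit{disjoint} if $x \land y = 0$.
The regular elements form a Boolean algebra under $\land$, $\neg$ and $x \sqcup y := \neg \neg (x \lor y)$.

\begin{definition}
A Heyting algebra has the \textit{regular disjunction property} ($\RDP$) if for every nonzero regular element $x$, $x \leq y \lor z$ implies $x \leq y$ or $x \leq z$.
\end{definition}

If $T$ is slash-sound, then $\LH(T)$ has $\RDP$ by Proposition \ref{sound}.2.
Its Boolean algebra of regular elements is atomless.
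Indeed, if $[\varphi]$ is nonzero and regular, then Lemma \ref{flex} for the constant sequence $\varphi$ gives the disjoint nonzero regular elements $[\varphi \land \neg \neg (\{\num{e}\}(0) \simeq \num{k})]$ below it.

The following partial operation is a substitute for passing from $\exists v \xi(v)$ to one of its instances.

\begin{definition}
Let $a$ and $u \neq 0$ be elements of a Heyting algebra with $\RDP$.
\begin{itemize}
	\item If there is a regular element $x$ such that
	\begin{equation}\label{lookup}
		u \leq x \leq a \leq x \lor \neg u,
	\end{equation}
	then we denote it by $a\val{u}$. Otherwise, $a\val{u}$ is undefined.
	\item A nonzero element $x$ is a \textit{cell} of $a$ if $a\val{x} = x$.
\end{itemize}
\end{definition}

There is at most one such $x$.
For, if $x'$ is another one, then $x' \leq x \lor \neg u$, and $x' \nleq \neg u$ because $0 \neq u \leq x'$.
By $\RDP$, $x' \leq x$, and symmetrically $x \leq x'$.
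Similarly, distinct cells $x$ and $x'$ of $a$ are disjoint, because $x' \leq x \lor \neg x$ and $x \leq x' \lor \neg x'$.

In the rest of this section, $T$ is a slash-sound theory.
For a sentence $\eta$, let $\Sub(\eta)$ consist of $\bot$, $0 = 0$, and all sentences obtained from subformulas of $\eta$ by substituting numerals for the free variables.
We show that the disjunction in (\ref{lookup}) forces $a\val{u}$ to be made of numerical instances, whichever sentence represents $a$.

\begin{lem}\label{instances}
If $a = [\eta]$ and $a\val{u}$ is defined in $\LH(T)$, then $a\val{u}$ is the class of a finite conjunction of members of $\Sub(\eta)$.
\end{lem}
\begin{proof}
Let $u = [\tau]$ and $a\val{u} = [\xi]$, where $\xi$ is a negation.
The theory $V := T + \xi$ is consistent, and hence slash-sound.
Since $V \vdash \eta$, we have $V \mid \eta$.
Let
\[
	U := T + \{\theta \in \Sub(\eta) : V \vdash \theta\}.
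\]
Then, $U$ is a subtheory of $V$, and $U$ and $V$ prove the same members of $\Sub(\eta)$.
By induction on $\theta \in \Sub(\eta)$, we obtain that $U \mid \theta$ if and only if $V \mid \theta$.
In particular, $U \mid \eta$.

By (\ref{lookup}), $T \vdash \eta \to \xi \lor \neg \tau$.
Since $T \subseteq U^+$, we get $U \mid \xi \lor \neg \tau$, and so $U \vdash \xi$ or $U \vdash \neg \tau$.
In the latter case, $[\xi] \leq \neg u$, which contradicts $0 \neq u \leq [\xi]$.
Thus, $T \vdash \theta \to \xi$ for a finite conjunction $\theta$ of members of $\Sub(\eta)$ which are provable in $V$.
Then, $T \vdash \xi \leftrightarrow \theta$.
\end{proof}

\begin{prop}\label{uniform}
Let $a \in \LH(T)$, and let $(\varphi_n)_{n \in \omega}$ be a computable sequence of sentences such that each $[\varphi_n]$ is $0$ or of the form $a\val{u}$.
Then, there is a formula $\gamma(v)$ such that $T \vdash \gamma(\num{n}) \leftrightarrow \varphi_n$ for all $n$.
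\end{prop}
\begin{proof}
Let $a = [\eta]$, and let $\eta_0, \ldots, \eta_l$ list $\bot$, $0 = 0$ and the subformulas of $\eta$, with free variables among $v_1, \ldots, v_k$.
For a new variable $t$, let
\[
	\Tr(t) :\equiv \bigvee_{i \leq l} \bigl( (t)_0 = \num{i} \land \eta_i((t)_1, \ldots, (t)_k) \bigr).
\]
Every member of $\Sub(\eta)$ is $\HA$-equivalent to a numerical instance of $\Tr(t)$.
By Lemma \ref{instances}, a search through $T$-proofs finds, for each $n$, a code $f(n)$ of a finite sequence $j_0, \ldots, j_{h-1}$ such that $T \vdash \varphi_n \leftrightarrow \bigwedge_{i < h} \Tr(\num{j_i})$.
Let $d$ be an index of $f$, and let
\[
	\gamma(v) :\equiv \exists w \bigl( \{\num{d}\}(v) \simeq w \land \forall t < \mathrm{lh}(w) \, \Tr((w)_t) \bigr).
\]
Since $\HA \vdash \{\num{d}\}(\num{n}) \simeq w \leftrightarrow w = \num{f(n)}$ for each $n$, this formula is as required.
\end{proof}

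We now apply the fixed point used by Kurahashi and Okuda \cite[Section 5]{KO}, which descends from Friedman's argument \cite{Fri75}.

\begin{lem}\label{sup}
Let $\gamma(v)$ be a formula with no other free variable.
If $a$ is the least upper bound of $\{[\gamma(\num{n})] : n \in \omega\}$ in $\LH(T)$, then $a = [\gamma(\num{0}) \lor \cdots \lor \gamma(\num{k})]$ for some $k$.
\end{lem}
\begin{proof}
Let $a = [\eta]$, and let $\psi$ be a sentence satisfying
\[
	\HA \vdash \psi \leftrightarrow \exists v \bigl( \gamma(v) \land \forall w < v \, \neg \Prf_T(\gn{\eta \to \psi}, w) \bigr).
\]
If $T \nvdash \eta \to \psi$, then $T \vdash \gamma(\num{n}) \to \psi$ for every $n$.
Then, $[\psi]$ is an upper bound, and so $a \leq [\psi]$, a contradiction.
Hence, $\eta \to \psi$ has a $T$-proof with some code $k$.
It follows that $T \vdash \psi \to \exists v \leq \num{k} \, \gamma(v)$, and so $a \leq [\gamma(\num{0}) \lor \cdots \lor \gamma(\num{k})]$.
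The converse inequality holds because $a$ is an upper bound.
\end{proof}

\begin{definition}
A \textit{block} is a finite set of pairwise disjoint nonzero regular elements.
An element $a$ is \textit{finite} if it is the least upper bound of its cells.
\end{definition}

\begin{prop}\label{finite}
In $\LH(T)$, the blocks are exactly the sets of cells of finite elements.
\end{prop}
\begin{proof}
Let $X$ be a block and let $a$ be its join.
Every member of $X$ is a cell of $a$.
By $\RDP$, every cell of $a$ lies below a member of $X$, and hence equals it.
Thus, $a$ is finite and $X$ is its set of cells.

Conversely, let $a$ be finite.
The set of sentences $\xi$ such that $[\xi]$ is regular and $[\xi] \leq a \leq [\xi \lor \neg \xi]$ is r.e., and their classes are exactly $0$ and the cells of $a$.
By Proposition \ref{uniform}, these classes are the elements $[\gamma(\num{n})]$ for some formula $\gamma(v)$.
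By Lemma \ref{sup}, $a$ is the join of finitely many of its cells.
These form a block, and by the first paragraph $a$ has no other cells.
\end{proof}

\section{Ladders and the sentences $\Phi_\alpha$}\label{Sec:Ladders}

In this section, \textit{definable} means definable in $\LH(T)$, for every slash-sound $T$, by one first-order formula in the language $\{0, 1, \land, \lor, \to\}$ which does not depend on $T$.
The graph of $a\val{u}$ and the notions of a cell and of a finite element are definable.
By Proposition \ref{finite}, definitions may therefore quantify over blocks and their members.
This allows us to count in the usual way.

\begin{lem}\label{count}
For every arithmetically definable relation $R$ on $\omega$, the relation $R(|X_1|, \ldots, |X_k|)$ between blocks is definable.
\end{lem}
\begin{proof}
Since the regular elements form an atomless Boolean algebra, there are blocks of every size below any nonzero regular element.
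Also, any finite list of nonzero regular elements can be shrunk to a list of pairwise disjoint ones.
Write $X \lhd Y$ if every member of $X$ is below a member of $Y$, and every member of $Y$ is above exactly one member of $X$.
This implies $|X| = |Y|$.
Then, $|X| = |Y|$ if and only if there are blocks $X'$, $Y'$ and $W$ with $X' \lhd X$, $Y' \lhd Y$, $X' \lhd W$ and $Y' \lhd W$.
For the nontrivial direction, shrink the members of $X$ and $Y$ to pairwise disjoint $x'_i$ and $y'_i$, and let $W$ consist of the elements $x'_i \sqcup y'_i$.

Next, $|X| + |Y| = |Z|$ if and only if $Z$ is the disjoint union of two blocks of sizes $|X|$ and $|Y|$.
Finally, $|X| \cdot |Y| = |Z|$ if and only if there is a block of size $|Z|$ each of whose members is below a member of $X$, and which has exactly $|Y|$ members below each member of $X$.
The lemma follows by induction on a definition of $R$ from $+$ and $\cdot$.
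\end{proof}

An isomorphism need not be computable, so we need sequences on which it is computable automatically.
We generate them by a search for unique solutions of equations.
A similar device, the effective successor models of Nies, Shore and Slaman (\cite{NSS98}), is used in the r.e.~degrees.

\begin{definition}
Let $r$, $p$ and $q$ be elements of a Heyting algebra with $\RDP$.
Define a partial operation $s$ by
\[
	s(x) := q\val{y} \land \neg y, \quad \text{where } y = p\val{x} \land \neg x.
\]
The triple $(r, p, q)$ is a \textit{ladder} if $r_0 := r$ and $r_{n+1} := s(r_n)$ are all defined, nonzero and regular, and $r_i \land r_j = 0$ for $i \neq j$.
The elements $r_n$ are its \textit{rungs}.
\end{definition}

\begin{prop}\label{ladder}
Let $T$ be slash-sound.
\begin{enumerate}
	\item Being a ladder is definable, and so is the relation ``$x$ is the rung $r_{|X|}$ of the ladder $(r, p, q)$''.
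	\item The rungs of a ladder in $\LH(T)$ are represented by a computable sequence of sentences.
	\item If $a\val{r_n}$ is defined for all $n$, then there is a formula $\gamma(v)$ such that $a\val{r_n} = [\gamma(\num{n})]$ for all $n$.
\end{enumerate}
\end{prop}
\begin{proof}
1. Say that a block $Y$ is \textit{$x$-closed} if $r \in Y$, and $s(y)$ is defined and belongs to $Y$ for all $y \in Y \setminus \{x\}$.
Say that $X$ is a \textit{path to $x$} if $x \in X$ and $X$ is a minimal $x$-closed block.
An $x$-closed block contains $r_0, r_1, \ldots$ up to the first occurrence of $x$, or all of them if $x$ does not occur, and these elements themselves form an $x$-closed block.
Hence, $X$ is a path to $x$ if and only if $X = \{r_0, \ldots, r_n\}$ is a block with $n + 1$ members and $x = r_n$, for some $n$.
Thus, $(r, p, q)$ is a ladder if and only if there are paths of all positive sizes, and $r_n$ is the element to which there is a path of size $n + 1$.
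These conditions are definable by Lemma \ref{count}.

2. Suppose that $a\val{u}$ is defined.
From sentences representing $a$ and $u$, we can compute one representing $a\val{u}$: search for a sentence $\xi$ together with $T$-proofs showing that $[\xi]$ is regular and satisfies (\ref{lookup}).
The result is correct by uniqueness.
Iterating this procedure computes the rungs.

3. By the same procedure, the elements $a\val{r_n}$ are represented by a computable sequence.
Then, Proposition \ref{uniform} applies.
\end{proof}

Conversely, the instances of every stable formula can be coded, up to a true $\Pi_1$ conjunct.
The following proposition is not restricted to arithmetical theories.

\begin{prop}\label{code}
Let $S$ be a consistent r.e.~theory such that $\LH(S)$ has $\RDP$.
Then, there are a formula $\rho(v)$ and a true negative $\Pi_1$ sentence $\zeta$ with the following properties:
\begin{enumerate}
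	\item $\HA \vdash \rho(v) \land \rho(w) \to v = w$;
	\item The elements $r_n := [\rho(\num{2n})]$ are the rungs of a ladder;
	\item For every stable formula $\gamma(v)$ with no other free variable, there is an element $a$ such that, for all $n$, $a\val{r_n}$ is defined and $[\zeta] \land a\val{r_n} = [\zeta \land \gamma(\num{n})]$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $e$ from Lemma \ref{flex} for the constant sequence $0 = 0$.
Let $\rho(v)$ be $\neg \neg (\{\num{e}\}(0) \simeq v)$, and let $\zeta$ say that no number codes a halting computation of $\{e\}(0)$.
Then, Clause 1 holds and $\HA \vdash \rho(v) \to \neg \zeta$.
The elements $b_k := [\rho(\num{k})]$ are nonzero, regular and pairwise disjoint.

We use the following observation.
If $\xi(v)$ is stable, $0 \neq [\tau] \leq [\xi(\num{n})]$, and $S \vdash \xi(v) \land v \neq \num{n} \to \neg \tau$, then
\begin{equation}\label{obs}
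	[\exists v \xi(v)]\val{[\tau]} = [\xi(\num{n})].
\end{equation}
Indeed, the last inequality of (\ref{lookup}) follows by deciding whether $v = \num{n}$.

For Clause 2, let
\begin{align*}
	p & := [\exists v \neg \neg (\rho(2v) \lor \rho(2v + 1))], \\
	q & := [\exists v \neg \neg (\rho(2v + 1) \lor \rho(2v + 2))].
\end{align*}
By (\ref{obs}), $p\val{b_{2n}} = b_{2n} \sqcup b_{2n+1}$ and $q\val{b_{2n+1}} = b_{2n+1} \sqcup b_{2n+2}$.
Hence, $s(b_{2n}) = b_{2n+2}$, and $(b_0, p, q)$ is the required ladder.

For Clause 3, let $a := [\exists v \neg \neg (\rho(2v) \lor (\zeta \land \gamma(v)))]$.
By (\ref{obs}), $a\val{r_n} = r_n \sqcup [\zeta \land \gamma(\num{n})]$.
Since $[\zeta] \land r_n = 0$, the clause follows.
\end{proof}

We can now introduce our invariant.

\begin{definition}
Let $\alpha$ be an ordinal below $\eps_\omega$, and let $(c_n)_{n \in \omega}$ be a sequence in a Heyting algebra.
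\begin{itemize}
	\item The sequence is \textit{$\alpha$-descending} if $c_i = 0$ unless $i \prec \alpha$, and $c_i \land c_j = 0$ whenever both $i < j$ and $i \prec j$.
	\item The sequence is \textit{densely decidable} if there is a dense element $m$ such that $m \leq c_n \lor \neg c_n$ for all $n$.
	\item $\Phi_\alpha$ is the following statement: for every ladder with rungs $r_n$, and for all $a$ and $z$ such that every $a\val{r_n}$ is defined, if the sequence $(z \land a\val{r_n})_{n \in \omega}$ is $\alpha$-descending, then it is densely decidable.
\end{itemize}
\end{definition}

Intuitively, the indices of the true members of an $\alpha$-descending sequence, listed in their natural order, code a decreasing sequence of ordinals below $\alpha$.
By Lemma \ref{count} and Proposition \ref{ladder}.1, one first-order sentence expresses $\Phi_\alpha$ in the algebras of all slash-sound theories.
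We denote this sentence by $\Phi_\alpha$ as well.

\section{Dense decidability and transfinite induction}\label{Sec:TI}

This section has three parts.
The first derives $\Phi_\alpha$ from transfinite induction, the second derives transfinite induction from $\Phi_\alpha$, and the third draws the consequences for the isomorphism problem.

\subsection{From transfinite induction to $\Phi_\alpha$}

For a formula $\delta(v)$, let
\[
	D_\delta :\equiv \forall v (\delta(v) \lor \neg \delta(v)), \qquad D_\delta(w) :\equiv \forall v \leq w \, (\delta(v) \lor \neg \delta(v)).
\]
By induction on $w$, we have
\begin{equation}\label{bounded}
	\HA \vdash \forall w \neg \neg D_\delta(w).
\end{equation}
The next lemma shows that one application of the $\omega$-rule may be used in establishing dense decidability.
The reason is that a counterexample to its conclusion would exceed every numeral, and so would serve as a bound in (\ref{bounded}).

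\begin{lem}\label{omega}
Let $T$ be a theory, and let $\delta(v)$ and $\theta(v)$ have no free variable other than $v$.
Suppose that $\theta(v)$ is stable, $T \vdash \theta(\num{k})$ for all $k$, and $T \vdash \forall v \theta(v) \to \neg \neg D_\delta$.
Then, $([\delta(\num{k})])_{k \in \omega}$ is densely decidable in $\LH(T)$.
\end{lem}
\begin{proof}
Let
\[
	\mu :\equiv D_\delta \lor \exists w (\neg \theta(w) \land D_\delta(w)).
\]
For each $k$, $T$ proves $\forall w < \num{k} \, \theta(w)$, and hence $\neg \theta(w) \to \num{k} \leq w$.
Thus, $T \vdash \mu \to \delta(\num{k}) \lor \neg \delta(\num{k})$.

We reason in $T$ and assume $\neg \mu$.
For any $w$, $\neg \theta(w)$ implies $\neg D_\delta(w)$, which contradicts (\ref{bounded}).
By stability, we obtain $\forall w \theta(w)$, and so $\neg \neg D_\delta$.
But $\neg \mu$ implies $\neg D_\delta$.
We have proved $T \vdash \neg \neg \mu$, and so $[\mu]$ is dense.
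\end{proof}

\begin{thm}\label{positive}
Let $T$ be a slash-sound extension of $\HA_n$.
Then, $\LH(T) \models \Phi_\alpha$ for every $\alpha$ below $\eps_{n+1}$.
\end{thm}
\begin{proof}
Let $c_k = z \land a\val{r_k}$ be an $\alpha$-descending sequence as in $\Phi_\alpha$.
By Proposition \ref{ladder}.3, there is a formula $\gamma(v)$ with $c_k = [\gamma(\num{k})]$ for all $k$.
We know that the sequence is $\alpha$-descending only instance by instance, so we replace $\gamma$ with
\[
	\delta(v) :\equiv v \prec \alpha \land \gamma(v) \land \forall w < v \, (w \prec v \to \neg \gamma(w)).
\]
Since the sequence is $\alpha$-descending, $c_k = [\delta(\num{k})]$ for all $k$.
Moreover, by the linearity of $\prec$,
\begin{equation}\label{desc}
	\HA \vdash \delta(v) \land \delta(w) \land v < w \to w \prec v.
\end{equation}
Let $\varphi(v)$ be the stable formula $\delta(v) \to \neg \neg D_\delta$.

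We show $\HA \vdash \Prog(\varphi)$.
Assume $\forall w \prec v \, \varphi(w)$, $\delta(v)$ and $\neg D_\delta$.
Then, $\neg \delta(w)$ holds for all $w \prec v$.
By (\ref{desc}), $\neg \delta(w)$ holds for all $w > v$.
Thus, $D_\delta(v)$ implies $D_\delta$, and so $\neg D_\delta(v)$.
This contradicts (\ref{bounded}).

Since $\delta(v)$ implies $v \prec \alpha$, it follows that $\HA \vdash \TI(\alpha, \varphi) \to \forall v \varphi(v)$.
Also, $\forall v \varphi(v)$ and $\neg D_\delta$ together imply $\forall v \neg \delta(v)$, which implies $D_\delta$.
Therefore,
\[
	\HA \vdash \TI(\alpha, \varphi) \to \neg \neg D_\delta.
\]
By Lemma \ref{jump}.2, there is a stable $\psi(v)$ with $\HA \vdash \TI(\eps_n, \psi) \to \neg \neg D_\delta$.
Let $\theta(t)$ be the stable formula $t \prec \eps_n \to \TI(t, \psi)$.
By Lemma \ref{jump}.1, $T \vdash \theta(\num{k})$ for all $k$.
Also, $\HA \vdash \forall t \theta(t) \to \TI(\eps_n, \psi)$, because $\Prog(\psi)$ and $\TI(t, \psi)$ imply $\psi(t)$.
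By Lemma \ref{omega}, $(c_k)_{k \in \omega}$ is densely decidable.
\end{proof}

\subsection{From $\Phi_\alpha$ to transfinite induction}

For the converse, we use Kleene's formalized realizability $g \rz \varphi$.

\begin{fact}[see {\cite[Section 3.2]{Tro73}}]\label{real}\leavevmode
\begin{enumerate}
	\item Let $T$ be an arithmetical theory true in $\NS$. If every axiom of $T$ outside $\HA$ is $T$-provably realized by some numeral, then so is every sentence provable in $T$.
	\item If $\varphi$ is negative, then $\HA \vdash \varphi \leftrightarrow \exists g (g \rz \varphi)$.
\end{enumerate}
\end{fact}

The first clause applies to $\HA_n$ by a well-known argument, which we recall.
By the recursion theorem, take $f$ such that
\[
	\{f\}(g, v) \simeq \{\{g\}(v)\}(\Lambda w . \Lambda t . \{f\}(g, w)).
\]
Suppose $g \rz \Prog(\varphi)$, and let $\varphi^*(v)$ say that $\{f\}(g, v)$ is defined and realizes $\varphi(v)$.
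If $\varphi^*(w)$ holds for all $w \prec v$, then $\Lambda w . \Lambda t . \{f\}(g, w)$ realizes $\forall w \prec v \, \varphi(w)$, and so $\varphi^*(v)$ holds.
Thus, $\TI(\alpha, \varphi^*)$ proves that $\Lambda g . \Lambda v . \Lambda t . \{f\}(g, v)$ realizes $\TI(\alpha, \varphi)$, for all values of the parameters.

Let $\mathrm{Th}_{\Pi_2}$ be the set of all true $\Pi_2$ sentences.
For a formula $\gamma(v)$, let $\mathrm{Rec}(\gamma)$ be the sentence $\exists t \forall v (\gamma(v) \leftrightarrow \{t\}(v) \simeq 0)$.

\begin{lem}\label{rec}
Let $\gamma(v)$ be a negative formula with no other free variable, and let $\zeta$ be a true negative $\Pi_1$ sentence.
If $([\zeta \land \gamma(\num{k})])_{k \in \omega}$ is densely decidable in $\LH(\HA_n)$, then $\PA_{n+1} + \mathrm{Th}_{\Pi_2} \vdash \mathrm{Rec}(\gamma)$.
\end{lem}
\begin{proof}
Let $\chi(v)$ be $\zeta \land \gamma(v)$.
There is a sentence $\mu$ such that $\HA_n$ proves $\neg \neg \mu$ and each sentence $\mu \to \chi(\num{k}) \lor \neg \chi(\num{k})$.
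By Fact \ref{real}.1, $\HA_n \vdash \neg \neg \exists g (g \rz \mu)$, and so $\PA_n \vdash \exists g (g \rz \mu)$.
By the same fact, a search through proofs computes from each $k$ a number whose numeral $\HA_n$-provably realizes $\mu \to \chi(\num{k}) \lor \neg \chi(\num{k})$.
Let $d$ be an index of this total function, and let
\[
	\theta(v) :\equiv \exists w \bigl( \{\num{d}\}(v) \simeq w \land w \rz (\mu \to \chi(v) \lor \neg \chi(v)) \bigr).
\]
Then, $\PA_n \vdash \theta(\num{k})$ for all $k$.
Hence, $\forall v \PR_{\PA_n}(\gn{\theta(\dot{v})})$ is a true $\Pi_2$ sentence, and $\PA_{n+1} + \mathrm{Th}_{\Pi_2}$ proves $\forall v \theta(v)$ by reflection.

We reason in the latter theory, which also proves $\zeta$.
Take $g$ with $g \rz \mu$.
For every $v$, the value $\{\{\num{d}\}(v)\}(g)$ is defined and realizes $\chi(v) \lor \neg \chi(v)$.
By Fact \ref{real}.2, its first component is $0$ if and only if $\chi(v)$ holds, that is, if and only if $\gamma(v)$ holds.
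This proves $\mathrm{Rec}(\gamma)$.
\end{proof}

On the other hand, a failure of transfinite induction produces a descending set which is not recursive.

\begin{lem}\label{diag}
For every $\alpha$ and every formula $\varphi(v)$ with no other free variable, there is a negative formula $\gamma(v)$ such that:
\begin{enumerate}
	\item $\HA$ proves $\gamma(v) \to v \prec \alpha$ and $\gamma(v) \land \gamma(w) \land v < w \to w \prec v$;
	\item $\PA \vdash \mathrm{Rec}(\gamma) \to \TI(\alpha, \varphi)$.
\end{enumerate}
\end{lem}
\begin{proof}
We work in $\PA$.
Let $B(v)$ be $v \prec \alpha \land \neg \varphi(v)$, and let
\[
	A(v) :\equiv B(v) \land \forall w < v \, (B(w) \to v \prec w).
\]
Let $\#(v)$ be the number of $w < v$ satisfying $A(w)$, which is a definable function.
Let $\gamma(v)$ be a negative formula which is $\PA$-equivalent to
\[
	A(v) \land \neg (\{\#(v)\}(v) \simeq 0).
\]
The formulas in Clause 1 are provable in $\PA$.
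Since they are negative, they are provable in $\HA$.

For Clause 2, assume $\neg \TI(\alpha, \varphi)$.
Then, $B$ is nonempty and has no $\prec$-least element.
We claim that $A$ is unbounded.
Given a number $w$ such that $B$ has an element $\leq w$, let $v_0$ be $\prec$-least among these elements, and let $v$ be the $<$-least element of $B$ with $v \prec v_0$.
Then, $v > w$ and $A(v)$ holds, as claimed.
Hence, for every $t$, there is $v$ with $A(v)$ and $\#(v) = t$.
For this $v$, $\gamma(v)$ is equivalent to $\neg (\{t\}(v) \simeq 0)$.
Therefore, $\mathrm{Rec}(\gamma)$ fails.
\end{proof}

\begin{thm}\label{main}
For every $n$ and every ordinal $\alpha$ below $\eps_\omega$, the following are equivalent:
\begin{enumerate}
	\item $\LH(\HA_n) \models \Phi_\alpha$.
	\item $\alpha$ is below $\eps_{n+1}$.
\end{enumerate}
\end{thm}
\begin{proof}
$(2 \Rightarrow 1)$: By Proposition \ref{sound} and Theorem \ref{positive}.

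$(1 \Rightarrow 2)$:
Suppose that $\Phi_\alpha$ holds and $\alpha$ is at least $\eps_{n+1}$.
Let $V := \PA_{n+1} + \mathrm{Th}_{\Pi_2}$, and take the ladder and the sentence $\zeta$ from Proposition \ref{code} for $\HA_n$.

Let $\varphi(v)$ have no other free variable, and take $\gamma$ from Lemma \ref{diag} for $\eps_{n+1}$ and $\varphi$.
The sequence $([\zeta \land \gamma(\num{k})])_{k \in \omega}$ is $\eps_{n+1}$-descending, and hence $\alpha$-descending.
By Proposition \ref{code}.3, it has the form considered in $\Phi_\alpha$, and so it is densely decidable.
By Lemmas \ref{rec} and \ref{diag}, $V \vdash \TI(\eps_{n+1}, \varphi)$.
Over $\PA$, the instances without parameters imply the whole schema, since the least code of parameters for which an instance fails is definable.
Thus, $V \vdash \TI(\eps_{n+1})$.
By Fact \ref{KL}, $V \vdash \RFN(\PA_{n+1})$.

This is impossible by the unboundedness argument of Kreisel and L\'evy (\cite{KL68}).
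Indeed, reflection for $\Sigma_2$ sentences follows from a single instance of $\RFN(\PA_{n+1})$, by means of a partial truth definition.
This instance is provable in $\PA_{n+1} + \pi$ for one true $\Pi_2$ sentence $\pi$.
Then, $\PA_{n+1} + \pi$ proves $\PR_{\PA_{n+1}}(\gn{\neg \pi}) \to \neg \pi$, and hence proves its own consistency.
This contradicts the second incompleteness theorem.
\end{proof}

\subsection{Applications}

We first state the answer to the isomorphism problem.

\begin{cor}\label{RFN}\leavevmode
\begin{enumerate}
	\item $\LH(\HA)$ and $\LH(\HA + \RFN(\HA))$ are not elementarily equivalent. In particular, they are not isomorphic.
	\item If $T$ is any slash-sound extension of $\HA_{n+1}$, then $\LH(\HA_n)$ and $\LH(T)$ are not elementarily equivalent. In particular, the algebras $\LH(\HA_n)$ have pairwise different first-order theories.
\end{enumerate}
\end{cor}
\begin{proof}
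The sentence $\Phi_{\eps_{n+1}}$ fails in $\LH(\HA_n)$ by Theorem \ref{main}, and holds in $\LH(T)$ by Theorem \ref{positive}.
This proves Clause 2.
Clause 1 is the case $n = 0$, because $\HA + \RFN(\HA)$ proves $\TI(\eps_0)$ and is slash-sound by Proposition \ref{sound}.
\end{proof}

Our second application is the counterpart of Shavrukov's theorem on $\PA$ and $\ZF$.
Lemma \ref{instances} is not available for theories with set variables, but ladders can be combined with another argument.
Define formulas in one propositional variable $P$ by
\[
	N_0 :\equiv \bot, \quad N_1 :\equiv P, \quad N_2 :\equiv \neg P, \quad N_{n+3} :\equiv N_{n+2} \to N_{n+1} \lor N_n.
\]
These are Rieger--Nishimura formulas, whose arithmetical instances were studied by de Jongh (\cite{dJ82}).
Let $\dep(\eta)$ be the nesting depth of $\to$ and $\forall$ in a formula $\eta$.
The following proof iterates the slash along the Rieger--Nishimura frame, in the manner of Smory\'nski's construction of Kripke models (\cite{Smo73}).

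\begin{lem}\label{depth}
Let $V$ be slash-sound, and let $\sigma$ be a false sentence $\exists v \theta(v)$, with $\theta$ atomic, such that $V + \sigma$ and $V + \neg \sigma$ are consistent.
If $V \vdash \eta \leftrightarrow N_{n+2}(\sigma)$ for a sentence $\eta$, then $\dep(\eta) \geq n$.
\end{lem}
\begin{proof}
Let $W_0$ and $W_1$ be maximal consistent extensions of $V + \sigma$ and $V + \neg \sigma$, respectively.
Define
\[
	U_k := W_0 \cap \cdots \cap W_k, \qquad W_{k+2} := U_k^+.
\]
Every $W_k$ is consistent and deductively closed, contains $V$, and has $\DP$.
Since $\sigma$ is false, $\sigma \in W_k$ only for $k = 0$.
Say that $k$ \textit{sees} $i$ if $i = k$ or $i \leq k - 2$.
By induction on $k$, $\varphi \to \psi$ belongs to $W_k$ if and only if $\varphi \in W_i$ implies $\psi \in W_i$ for every $i$ that $k$ sees.

We claim that $N_{n+2}(\sigma) \in W_k$ if and only if $k < n$ or $k = n + 1$.
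This is clear for $n = 0$.
If it holds up to $n$, then $N_{n+1}(\sigma) \lor N_n(\sigma) \in W_k$ exactly for $k \leq n$.
Hence, $N_{n+3}(\sigma) \in W_k$ if and only if $k$ does not see $n + 1$, which gives the claim for $n + 1$.

Next, we prove by induction on sentences $\varphi$ that if $\dep(\varphi) \leq d$, then whether $\varphi \in W_k$ is independent of $k \geq d + 2$.
The atomic case and the cases of $\land$, $\lor$ and $\exists$ are immediate.
Let $\varphi$ be an implication or a universal sentence, so that $d \geq 1$.
By the definition of the slash and the induction hypothesis, there is a condition $C$, independent of $k$, such that for all $k \geq d + 1$,
\[
	\varphi \in W_k \iff \varphi \in U_{k-2} \text{ and } C.
\]
If $C$ holds and $\varphi \in U_d$, then $\varphi \in W_k$ for all $k \geq d + 1$, by induction on $k$.
Otherwise, $\varphi \notin W_k$ for all $k \geq d + 2$.
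This completes the induction.

By the claim, $\eta \in W_{n+1}$ and $\eta \notin W_{n+2}$.
Therefore, $n + 1 < \dep(\eta) + 2$.
\end{proof}

\begin{thm}\label{HAS}
Let $T$ be slash-sound, and let $S$ be a consistent r.e.~extension of $\HAS$ or of $\IZF$.
Then, $\LH(T)$ and $\LH(S)$ are not isomorphic.
\end{thm}
\begin{proof}
Suppose that $h : \LH(S) \to \LH(T)$ is an isomorphism.
Then, $\LH(S)$ has $\RDP$.
Take $\rho(v)$ and the rungs $r_n = [\rho(\num{2n})]$ from Proposition \ref{code} for $S$.
The elements $h(r_n)$ are the rungs of a ladder in $\LH(T)$.
By Proposition \ref{ladder}.2, they are represented by a computable sequence of sentences $\varphi_n$, which we may take to be negations.
Apply Lemma \ref{flex} to $T$ and this sequence, and let $\sigma$ be $\{\num{e}\}(0) \simeq 0$, written as an existential quantification of an atomic formula.
Then, $\sigma$ is false, and both $\sigma$ and $\neg \sigma$ are consistent with each $T + \varphi_n$.

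Let $\kappa$ be a sentence of $S$ with $h([\kappa]) = [\sigma]$.
Let $\Psi(v)$ say that there is a set $X$ of numbers such that $v \in X$, $0 \notin X$, $1 \in X \leftrightarrow \kappa$, $2 \in X \leftrightarrow \neg \kappa$, and
\[
	\forall w < v \, \bigl( w + 3 \in X \leftrightarrow (w + 2 \in X \to w + 1 \in X \lor w \in X) \bigr).
\]
For each $n$, $S \vdash \Psi(\num{n}) \leftrightarrow N_n(\kappa)$, since comprehension provides the set of those $k \leq n + 2$ for which $N_k(\kappa)$ holds.
Let $a := [\exists v (\rho(2v) \land \Psi(v))]$.
By Proposition \ref{code}.1, $r_n \land a = r_n \land [N_n(\kappa)]$ for all $n$.

Let $h(a) = [\eta]$.
Applying $h$, we obtain $T + \varphi_n \vdash \eta \leftrightarrow N_n(\sigma)$ for all $n$.
Each $T + \varphi_n$ is slash-sound by Proposition \ref{sound}.2.
By Lemma \ref{depth}, $\dep(\eta) \geq n - 2$ for all $n \geq 2$, which is a contradiction.
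\end{proof}

\section{Problems}

We have shown that Lindenbaum Heyting algebras detect proof-theoretic ordinals, but we have not classified them up to isomorphism.
We mention three questions that our methods leave open.

The proof of Theorem \ref{main} uses true $\Pi_2$ sentences freely, so our invariant is not suited to theories which differ only by such a sentence.

\begin{prob}
Is $\LH(\HA + \pi)$ isomorphic to $\LH(\HA)$ for every true $\Pi_2$ sentence $\pi$?
\end{prob}

Theorem \ref{positive} depends on Proposition \ref{uniform}, which we proved only for arithmetical theories.
Theorem \ref{HAS} avoids that proposition, but does not compare two theories with comprehension.

\begin{prob}
Are $\LH(\HAS)$ and $\LH(\IZF)$ isomorphic?
\end{prob}

Finally, the sentences $\Phi_\alpha$ have many alternations of quantifiers, because they contain the definition of finiteness and the coding of $\prec$.

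\begin{prob}
Do $\LH(\HA)$ and $\LH(\HA + \RFN(\HA))$ satisfy the same $\forall \exists$ sentences?
\end{prob}

\end{document}
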